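\documentclass[a4paper]{amsart}
\usepackage{amssymb,stmaryrd}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\M}{\mathcal M}
\newcommand{\C}{\mathcal C}
\newcommand{\tfg}[1]{\llbracket #1\rrbracket}
\newcommand{\Homeo}{\operatorname{Homeo}}
\newcommand{\supp}{\operatorname{supp}}

\title[Dense amenable subgroups and comparison]{Dense amenable subgroups and dynamical comparison for minimal Cantor actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Melleray showed that the topological full group of a minimal Cantor action of an amenable group has a dense locally finite subgroup exactly when the clopen type semigroup is unperforated. We determine what holds without that hypothesis. For a minimal Cantor action of any countable group, the closure of the topological full group has a dense amenable subgroup iff the action has dynamical comparison and an invariant measure. This covers all minimal Cantor actions of amenable groups. The subgroup can be chosen elementary amenable, with each element locally given by the action outside a finite set. These finite sets cannot be avoided: we build a free minimal action of an amenable group such that every dense subgroup of its topological full group contains a nonabelian free group.
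\end{abstract}
\maketitle

\section{Introduction}

Let $\alpha\colon\Gamma\curvearrowright X$ be an action of a countable group on the Cantor space. Its topological full group $\tfg\alpha$ consists of the homeomorphisms given by elements of $\Gamma$ on the pieces of a clopen partition. We denote by $G(\alpha)$ its closure in $\Homeo(X)$. A subgroup of $G(\alpha)$ is dense when it realizes every equidecomposition of clopen partitions, and it is natural to ask how small such a subgroup can be.

For minimal $\Z$-actions it can be locally finite. Melleray \cite[Theorem 2.26]{Mel} found the general criterion: $\tfg\alpha$ has a dense locally finite subgroup iff the clopen type semigroup $T(\alpha)$ is unperforated and cancellative. For minimal actions of amenable groups, unperforation alone suffices. It is a real restriction, since it fails for Matui's minimal $\Z^2$-actions with torsion in their coinvariants \cite{Matui}.

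The weaker condition of almost unperforation is equivalent, for minimal actions, to dynamical comparison (see \cite{Mel} and its references). Glasner and Liu \cite{GL} recently proved comparison for all actions of countably infinite amenable groups on $0$-dimensional compact spaces. Boldrini and Prasad \cite{BP} showed that it can fail for minimal actions of free groups, even when there is an invariant measure. So, for minimal actions of amenable groups, torsion in the coinvariants is the only obstruction to a dense locally finite subgroup. When torsion is present, we know of no general result giving a small dense subgroup, or even showing that $G(\alpha)$ is an amenable topological group. (For $\Z$-actions, amenability of closures of full groups is discussed in \cite{IM16}.)

Our main result weakens unperforation to almost unperforation, and is again an equivalence.

\begin{theorem*}[see Theorem \ref{t:main}]
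For a minimal action $\alpha$ of a countable group $\Gamma$ on the Cantor space, the following are equivalent.
\begin{itemize}
\item $T(\alpha)$ is almost unperforated and cancellative.
\item $\alpha$ has dynamical comparison and an invariant probability measure.
\item $G(\alpha)$ has a dense subgroup which is amenable as a discrete group.
\item $G(\alpha)$ has a dense subgroup $\Lambda$ whose finitely generated subgroups are (locally finite)-by-(virtually abelian), and each of whose elements preserves every $\alpha$-orbit and is locally given by $\Gamma$ outside a finite set.
\end{itemize}
\end{theorem*}

By \cite{GL}, these conditions hold for \emph{every} minimal Cantor action of an amenable group. The theorem is also a converse to the Glasner--Liu theorem, which we use to derive comparison from the third condition. Indeed, a minimal action with comparison and an invariant measure has the same equidecomposability relation as an action of an elementary amenable group. We further deduce that $G(\alpha)$ is an amenable topological group for every minimal action of a countable amenable group on a $0$-dimensional compact space, metrizable or not (Corollary \ref{c:amenable}).

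One would like to find a dense amenable subgroup inside $\tfg\alpha$ itself, at least when $\Gamma$ is amenable. Our second result shows that this is impossible.

\begin{theorem*}[see Theorem \ref{t:example}]
The amenable group $D_\infty\times\bigoplus_\N\Z/3\Z$ has a free minimal Cantor action $\alpha$ such that every dense subgroup of $\tfg\alpha$ contains a nonabelian free group.
\end{theorem*}

Thus ``outside a finite set'' cannot be improved to ``everywhere''. Nor can $\Lambda$ be taken locally finite when $T(\alpha)$ is not unperforated, by Melleray's theorem applied to the action of $\Lambda$.

Several ingredients come from earlier work. Our castles are a form of Krieger's unit systems \cite{Krieger}, and building them from a comparison property follows \cite{IM17}. Homeomorphisms with isolated singular points are obtained by the back-and-forth of Glasner and Weiss \cite{GW}. Controlling a group through its germs at singular points is the method of Juschenko, Nekrashevych and de la Salle \cite{JNS}. The new point is that the singular points can be given finite orbits under every finitely generated subgroup, which yields elementary amenability. The example rests on the known $2$-torsion phenomenon for dihedral actions (see \cite{OS}). It also uses the classical commutator trick of Jordan and Bochert (see \cite[Section 3.3]{DM}), and Elek and Monod's idea of writing words along paths \cite{EM}.

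Section \ref{s:closure} proves the first theorem and Section \ref{s:example} the second. We end with some questions.

\section{Dense amenable subgroups of the closure}\label{s:closure}

\subsection{Some vocabulary}

Let $\alpha\colon\Gamma\curvearrowright X$ be a minimal action on the Cantor space. An \emph{$\alpha$-map} is a homeomorphism between clopen sets which is given by elements of $\Gamma$ on the pieces of a finite clopen partition.

The monoid $T(\alpha)$ is generated by the \emph{types} $[A]$ of clopen sets, and addition corresponds to disjoint union. We have $[A]=[B]$ (resp.\ $[A]\le[B]$) iff some $\alpha$-map sends $A$ onto (resp.\ into) $B$. The monoid is \emph{unperforated} if $na\le nb$ implies $a\le b$ for all $n\geq1$. It is \emph{almost unperforated} if $(n+1)a\le nb$ implies $a\le b$, and \emph{cancellative} if $a+c=b+c$ implies $a=b$.

We write $\M(\alpha)$ for the compact set of invariant probability measures. \emph{Unless stated otherwise, a relation involving $\mu$ is meant to hold for all $\mu\in\M(\alpha)$.} The action has \emph{dynamical comparison} if $\mu(A)<\mu(B)$ implies $[A]\le[B]$ for nonempty clopen $A,B$. By minimality, $\mu(U)$ is bounded away from $0$ for each nonempty clopen $U$. As orbits are infinite, every point has clopen neighborhoods of uniformly small measure.

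The topology of $\Homeo(X)$ is that of pointwise convergence on the discrete set of clopen sets. Gluing $\alpha$-maps along a partition shows that
\[G(\alpha)=\{g\in\Homeo(X): [gA]=[A]\text{ for every clopen }A\}.\]

We use two known results. The cancellation statement in the first goes back to Ara and Pardo.

\begin{theorem}\label{t:known}~
\begin{enumerate}
\item \cite[Propositions 2.10, 2.18 and 2.20]{Mel} For minimal $\alpha$, the monoid $T(\alpha)$ is almost unperforated and cancellative iff $\alpha$ has dynamical comparison and $\M(\alpha)\neq\emptyset$.
\item \cite{GL} Every action of a countably infinite amenable group on a nonempty compact Hausdorff $0$-dimensional space has dynamical comparison.
\end{enumerate}
\end{theorem}

In the next two subsections we assume that $\alpha$ satisfies the equivalent conditions in (1).

\subsection{A locally finite group with comparison}

\begin{lemma}\label{l:divide}
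Let $B$ be clopen, $k\ge1$ and $\delta>0$. There are disjoint clopen subsets $B_1,\dots,B_k$ of $B$, all of the same type, with $\mu(B\setminus\bigcup B_i)<\delta$.
\end{lemma}

\begin{proof}
Choose a nonempty clopen $W$ with $k\mu(W)<\delta$, and a clopen partition $B=\bigsqcup P_i$ with $\gamma_iP_i\subseteq W$ for some $\gamma_i\in\Gamma$. Let $W'$ range over the atoms of the partition of $W$ generated by the sets $\gamma_iP_i$. The sets $\gamma_i^{-1}W'$ with $W'\subseteq\gamma_iP_i$ partition $B$. For each $W'$, distribute these copies of $W'$ evenly among $B_1,\dots,B_k$, leaving fewer than $k$ aside. What is left has measure at most $k\mu(W)$.
\end{proof}

A \emph{tower} is a nonempty clopen \emph{base} $B$ together with $\alpha$-maps $\iota_1=\mathrm{id},\iota_2,\dots,\iota_h$ defined on $B$ and having disjoint images. These images are its \emph{levels}, and the sets $\{\iota_1x,\dots,\iota_hx\}$, $x\in B$, are its \emph{columns}. A \emph{castle} $\C$ is a finite family of towers whose levels partition $X$. Permuting the levels of each tower by means of the maps $\iota_j\iota_i^{-1}$ gives a finite group $K(\C)\le\tfg\alpha$, whose orbits are the columns.

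One can \emph{cut} a tower along a clopen partition of its base, and \emph{join} two towers using an $\alpha$-map between their bases. A castle $\C'$ obtained from $\C$ by finitely many such operations is an \emph{extension} of $\C$. It satisfies $K(\C)\le K(\C')$.

\begin{lemma}\label{l:castle}
Let $f\in C(X,\Z)$ satisfy $\int f\,d\mu>0$. Every castle has an extension in which the sum of $f$ over each column is nonnegative.
\end{lemma}

\begin{proof}
After cutting, $f$ is constant on levels. Let $B_1,\dots,B_p$ be the bases of the towers whose column sums $r_1,\dots,r_p$ are nonzero. Let $m$ be a common multiple of the $|r_i|$, and fix $\delta>0$.

By Lemma \ref{l:divide}, $B_i$ contains $m/|r_i|$ disjoint sets of the same type whose complement $E_i$ in $B_i$ has measure less than $\delta$. Cut along these sets and join the towers above them. This gives a tower with column sum $\pm m$, and leaves a tower over $E_i$ with column sum $r_i$. (Empty towers are discarded.)

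Let $B^+$ be the union of the bases of the joined towers with sum $m$. Let $B^-$ be the union of the bases of all towers with negative sum. Then
\[\int f\,d\mu\le m\mu(B^+)-m\mu(B^-)+mp\delta.\]
By compactness of $\M(\alpha)$, we get $\mu(B^-)<\mu(B^+)$ for small $\delta$. So some $\alpha$-map sends $B^-$ into $B^+$. Use it, after further cutting, to join each tower with negative sum to its own tower with sum $m$. All negative sums were at least $-m$, so none remain.
\end{proof}

Now build castles $\C_1,\C_2,\dots$, each extending the previous one. We arrange that every clopen set is eventually a union of levels, and that the conclusion of Lemma \ref{l:castle} eventually holds for each of the countably many functions $f$ concerned. Put $K_n=K(\C_n)$ and $L=\bigcup_n K_n$.

\begin{prop}\label{p:L}
The locally finite group $L\le\tfg\alpha$ has the following properties.
\begin{enumerate}
\item An element of $L$ that fixes a point is the identity near that point.
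\item A homeomorphism of $X$ that agrees near each point with some element of $L$ belongs to $L$.
\item If $A,B$ are clopen and $\mu(A)<\mu(B)$, some element of $L$ maps $A$ into $B$.
\item Every $L$-orbit is dense.
\end{enumerate}
\end{prop}

\begin{proof}
Property (1) holds in each $K_n$. A homeomorphism as in (2) agrees, for large $n$, with an element of $K_n$ on each level of $\C_n$, so it belongs to $K_n$. For (3), take $f=1_B-1_A$: for large $n$, each tower of $\C_n$ has at least as many levels in $B$ as in $A$. For (4), apply (3) to a small neighborhood of a given point.
\end{proof}

\subsection{Singular involutions with finite orbits}

Enumerate as $(A_j,B_j)_{j\ge1}$ the pairs of disjoint nonempty clopen sets with $[A_j]=[B_j]$. Since $L$-orbits are countable and dense, we can choose $x_j\in A_j$ and $y_j\in B_j\cap Lx_j$ so that the orbits $Lx_j$ are pairwise distinct.

\begin{prop}\label{p:involutions}
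There are involutions $g_j\in G(\alpha)$ and finite sets $O_k\subseteq\bigcup_{i\le k}Lx_i$ such that:
\begin{enumerate}
\item $g_j$ exchanges $A_j$ and $B_j$, is the identity elsewhere, and sends $x_j$ to $y_j$;
\item near every point other than $x_j$ and $y_j$, the map $g_j$ agrees with an element of $L$;
\item $O_k$ contains $x_j$ and $y_j$ for $j\le k$, and is invariant under $K_k,g_1,\dots,g_k$.
\end{enumerate}
\end{prop}

\begin{proof}
We define $g_j$ on larger and larger parts of $A_j$. At each moment we have clopen \emph{remainders} $U_j$, $V_j$ with $x_j\in U_j\subseteq A_j$ and $y_j\in V_j\subseteq B_j$. We also have a homeomorphism
\[\varphi_j\colon A_j\setminus U_j\to B_j\setminus V_j\]
given by elements of $L$ on finitely many clopen pieces. In particular $\mu(U_j)=\mu(V_j)$. Initially $U_j=A_j$ and $V_j=B_j$. Stage $k$ extends $\varphi_1,\dots,\varphi_k$ in two steps.

\emph{Closing up orbits.} Choose $n\ge k$ such that, for all $j\le k$:
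\begin{itemize}
\item $U_j$ and $V_j$ are unions of levels of $\C_n$;
\item $\varphi_j$ moves each point within its column of $\C_n$;
\item $x_j$ and $y_j$ lie in the same column of $\C_n$.
\end{itemize}
For a tower $\tau$ of $\C_n$, let $r_{j,\tau}$ be its number of levels in $U_j$ minus its number of levels in $V_j$. Consider the linear system
\[\sum_\tau r_{j,\tau}N_\tau=0\qquad(j\le k).\]
The measures of the bases, for any one invariant measure, form a strictly positive real solution. The coefficients are integers, so there is a solution $(N_\tau)$ in positive integers.

Each orbit $Lx_i$ is dense, hence contains infinitely many columns of each tower. For $i\le k$, let $O^i\subseteq Lx_i$ be a union of columns, exactly $N_\tau$ from each tower $\tau$, including the column of $x_i$. Then
\[|O^i\cap U_j|=|O^i\cap V_j|\qquad(i,j\le k).\]
Put $O_k=\bigsqcup_{i\le k}O^i$. For each $j\le k$, choose a bijection $\beta_j\colon O_k\cap U_j\to O_k\cap V_j$ that respects the sets $O^i$ and sends $x_j$ to $y_j$.

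For $z\in O_k\cap U_j$ with $z\ne x_j$, write $\beta_j(z)=l_zz$ with $l_z\in L$, and extend $\varphi_j$ by $l_z$ on a small clopen neighborhood of $z$. We take these neighborhoods disjoint and inside $U_j\setminus\{x_j\}$, with images disjoint and inside $V_j\setminus\{y_j\}$. Update the remainders accordingly.

\emph{Shrinking the remainders.} For $j\le k$, choose a clopen $U'$ of diameter less than $1/k$ with $x_j\in U'\subseteq U_j$. Then choose a clopen $V'$ with $y_j\in V'\subseteq V_j$ and $\mu(V')<\mu(U')$. We have $\mu(U_j\setminus U')<\mu(V_j\setminus V')$, so an element of $L$ maps $U_j\setminus U'$ into $V_j\setminus V'$. Use it to extend $\varphi_j$. Repeat with the two sides exchanged. Both remainders now have diameter less than $1/k$, and stage $k$ is complete.

In the limit, $\varphi_j$ is a homeomorphism from $A_j\setminus\{x_j\}$ onto $B_j\setminus\{y_j\}$. Since the remainders shrink to points, setting $\varphi_j(x_j)=y_j$ extends it to a homeomorphism $A_j\to B_j$. Let $g_j$ be $\varphi_j$ on $A_j$, its inverse on $B_j$, and the identity elsewhere. Then (1) and (2) hold.

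The set $O_k$ is a union of columns of $\C_n$, so it is $K_k$-invariant. It is also $g_j$-invariant for $j\le k$. Indeed, the part of $\varphi_j$ built before stage $k$ preserves these columns, and on the rest of $O_k\cap A_j$ the map $\varphi_j$ equals $\beta_j$. This proves (3).

Finally, let $C\subseteq A_j$ be clopen. If $x_j\notin C$, then $[\varphi_jC]=[C]$ by (2) and compactness. If $x_j\in C$, apply this to $A_j\setminus C$ and cancel in the equality $[A_j]=[B_j]$. Hence $g_j\in G(\alpha)$.
\end{proof}

Let $\Lambda$ be the countable group of homeomorphisms given, on the pieces of some clopen partition, by elements of $\langle L,g_1,g_2,\dots\rangle$. It is contained in $G(\alpha)$ and preserves every $L$-orbit.

\begin{prop}\label{p:Lambda}
The group $\Lambda$ is dense in $G(\alpha)$. Each of its elements is locally given by $L$ outside a finite set. Each finitely generated subgroup of $\Lambda$ has a locally finite normal subgroup with virtually abelian quotient.
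\end{prop}

\begin{proof}
Let $g\in G(\alpha)$ and let $(C_i)$ be a clopen partition. By cancellation, $C_i\setminus gC_i$ and $gC_i\setminus C_i$ have the same type. So either $gC_i=C_i$, or $gC_i=g_jC_i$ for some $j$. Gluing these maps gives $\lambda\in\Lambda$ with $\lambda C_i=gC_i$ for all $i$. Hence $\Lambda$ is dense.

Next we look at germs. Fix $i$, choose $l\in L$ with $lx_i=y_i$, and let $\sigma$ be the germ of $l^{-1}g_i$ at $x_i$. No $x_j$ or $y_j$ with $j\ne i$ lies in $Lx_i$. So the germ of any element of $\Lambda$ at a point of $Lx_i$ is a product of germs of elements of $L$ and of copies of $\sigma^{\pm1}$. A germ of $L$ that fixes $x_i$ is trivial, so the germs of $\Lambda$ fixing $x_i$ are the powers of $\sigma$. By conjugation, the germs of $\Lambda$ fixing any given point of $Lx_i$ form a cyclic group.

Let $\Lambda_0\le\Lambda$ be finitely generated. For some $k$, its elements are piecewise given by $\langle K_k,g_1,\dots,g_k\rangle$. Thus they preserve $O_k$. Since the complement of $O_k$ is invariant and contains no $x_j,y_j$ with $j\le k$, they are locally given by $L$ outside $O_k$.

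Let $N$ be the normal subgroup of $\Lambda_0$ formed by the elements that are the identity near $O_k$. By Proposition \ref{p:L}(2) we have $N\le L$, so $N$ is locally finite. The pointwise stabilizer of $O_k$ has finite index in $\Lambda_0$. Taking germs at the points of $O_k$ maps it to a product of cyclic groups, with kernel $N$. Hence $\Lambda_0/N$ is virtually abelian.
\end{proof}

\subsection{A characterization of comparison}

We can now put these results together.

\begin{theorem}\label{t:main}
Let $\alpha$ be a minimal action of a countable group $\Gamma$ on the Cantor space. The following are equivalent.
\begin{enumerate}
\item $T(\alpha)$ is almost unperforated and cancellative.
\item $\alpha$ has dynamical comparison and $\M(\alpha)\ne\emptyset$.
\item $G(\alpha)$ has a dense subgroup which is amenable as a discrete group.
\item $G(\alpha)$ has a dense subgroup whose finitely generated subgroups are (locally finite)-by-(virtually abelian), and each of whose elements preserves every $\alpha$-orbit and is locally given by $\Gamma$ outside a finite set.
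\end{enumerate}
These conditions hold whenever $\Gamma$ is amenable.
\end{theorem}

\begin{proof}
Theorem \ref{t:known} gives the equivalence of (1) and (2), as well as the last assertion. Proposition \ref{p:Lambda} shows that they imply (4). A group as in (4) is elementary amenable, so (4) implies (3).

Assume (3). By separability there is a countable dense amenable subgroup $\Lambda$ of $G(\alpha)$. It has the same invariant measures as $G(\alpha)$, hence as $\alpha$. So $\M(\alpha)\neq\emptyset$. Suppose that $\mu(A)<\mu(B)$. Theorem \ref{t:known}(2), applied to the infinite group $\Lambda$, gives a clopen partition $A=\bigsqcup A_i$ and $\lambda_i\in\Lambda$ with $\bigsqcup\lambda_iA_i\subseteq B$. As $\Lambda$ preserves types, $[A]\le[B]$. This proves (2).
\end{proof}

\begin{cor}\label{c:amenable}
Let $\alpha$ be a minimal action of a countable amenable group $\Gamma$ on a compact Hausdorff $0$-dimensional space $X$. Then the closure $G(\alpha)$ of $\tfg\alpha$ is an amenable topological group.
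\end{cor}

\begin{proof}
We may assume that $X$ is infinite. Let $G(\alpha)$ act continuously and affinely on a nonempty compact convex subset $Q$ of a locally convex space. Fix a finite set $E\subseteq\tfg\alpha$, a continuous seminorm and $\varepsilon>0$. By compactness there is a clopen partition $\mathcal P$ such that any element stabilizing all its atoms moves every point of $Q$ by less than $\varepsilon$.

Choose a countably infinite invariant algebra of clopen sets containing $\mathcal P$ and the pieces that define the elements of $E$. Its Stone space carries a minimal Cantor action $\beta$. Let $\Lambda\le G(\beta)$ be dense and amenable. For $g\in E$, choose $g'\in\Lambda$ such that $g'^{-1}$ and $g^{-1}$ agree on the atoms of $\mathcal P$. Then choose a finite $F\subseteq\Lambda$ with $|g'F\setminus F|<\varepsilon|F|$ for all $g\in E$.

Elements of $\tfg\beta$ lift to $\tfg\alpha$. So for $h\in F$ there is $\tilde h\in\tfg\alpha$ such that $\tilde h^{-1}$ and $h^{-1}$ agree on the atoms of $\mathcal P$ and of each $g^{-1}\mathcal P$. If $g'h\in F$, then $g\tilde h(\widetilde{g'h})^{-1}$ stabilizes all atoms of $\mathcal P$. Hence, for $q\in Q$, each $g\in E$ moves $|F|^{-1}\sum_{h\in F}\tilde hq$ by at most $\varepsilon(1+\operatorname{diam}Q)$. By compactness some point of $Q$ is fixed by $\tfg\alpha$, and so by $G(\alpha)$.
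\end{proof}

\section{A topological full group with no dense amenable subgroup}\label{s:example}

Let $D=\langle a,b\mid a^2=b^2=1\rangle$ and $t=ba$. Let $\Sigma=\bigoplus_{n\ge0}\Z/3\Z$, and let $\Sigma_m$ be the sum of its first $m$ factors. Put $\Gamma=D\times\Sigma$ and $\Gamma_m=D\times\Sigma_m$.

The argument has three steps. A parity obstruction forces every dense subgroup to have finitely generated subgroups with infinite orbits. Fast periodic approximation then forces it to contain an element of small support. Finally, such an element produces enough $3$-cycles to generate a free product.

\subsection{Construction of the action}

The group $D$ acts on bi-infinite words in four letters $p_0^{\pm1},q_0^{\pm1}$ by $(ty)_i=y_{i+1}$ and $(ay)_i=y_{-i}^{-1}$. Define words by
\[p_{k+1}=p_k^{R_k}q_kp_k^{-1}q_kp_k,\qquad q_{k+1}=q_kp_k^{R_k}q_kp_k^{-1}q_k.\]
The word $p_k$ begins and ends with $p_0$, and $q_k$ begins and ends with $q_0$. So all these words are reduced. The words $p_k$ and $q_k$ have a common length $n_k$.

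Take $R_0=1$, and choose $R_k$ for $k\ge1$ as follows. For $m\le k$, call a permutation $\pi$ of $\Gamma_m$ \emph{$k$-admissible} if it commutes with right multiplication by $t^{n_k}$ and
\[\pi(\gamma)\gamma^{-1}\in\{t^i,t^ia:|i|\le k\}\times\Sigma_m\qquad(\gamma\in\Gamma_m).\]
There are finitely many such permutations. The centralizer of right multiplication by $t^{n_k}$ has the form $\Z\wr\mathfrak S_M$, so they generate virtually abelian, hence finitely presented, groups. Choose $\ell_k\ge2$ such that any tuple of at most $k$ such permutations of the same $\Gamma_m$ has a set of defining relators of length at most $\ell_k$. Put $\rho_k=k\ell_k$ and $R_k=20(\rho_k+2)$.

Let $Y$ be the $D$-invariant set of bi-infinite words all of whose finite subwords occur in some $p_k$. Call $y\in Y$ \emph{$k$-good} if $y_{[-\rho_k,\rho_k]}$ occurs in a power of $p_k$ or of $p_k^{-1}$.

\begin{lemma}\label{l:Y}
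The shift $t$ is minimal on $Y$, and $D$ acts freely on $Y$. For $k\geq1$, the $k$-good points have measure greater than $9/10$ for every $t$-invariant probability measure.
\end{lemma}

\begin{proof}
Every $y\in Y$ is a concatenation of words $p_{k+1}^{\pm1}$, $q_{k+1}^{\pm1}$, and each of these contains $p_k$. This gives minimality. In each of these words, all but at most $4n_k+2\rho_k$ of the $(R_k+4)n_k$ positions are centers of good windows. This gives the measure estimate.

A word fixed by a reflection $t^ia$ would contain a letter equal to its own inverse, or two adjacent inverse letters. Both are impossible. If a nontrivial power of $t$ fixed $y$, then $Y$ would be a single $t$-orbit. So $ay=t^iy$ for some $i$, which we have just excluded.
\end{proof}

Let $\Omega=\{0,1\}^{\N\times D}$, with $(d\omega)(i,e)=\omega(i,ed)$. We call $\omega(i,\cdot)$ the $i$-th \emph{row} of $\omega$. A sequence $(C_i)$ of clopen subsets of $Y$, almost all empty, defines a continuous equivariant map $\phi\colon Y\to\Omega$ by $\phi(y)(i,d)=1_{C_i}(dy)$. List these maps as $(\phi_n)_{n\ge0}$, each infinitely often. By freeness, $\{\phi_n(y):n\ge m\}$ is dense in $\Omega$ for every $y$ and $m$.

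Let $X$ be the set of all $(y,(j_n),(\omega_n))\in Y\times(\Z/3\Z)^\N\times\Omega^\N$ such that, for every $n$,
\[\omega_n=\omega_{n+1}\ \text{ if }j_n=0,\qquad \omega_n=\phi_n(y)\ \text{ if }j_n\ne0.\]
Write $\sigma_m=(j_0,\dots,j_{m-1})$. The coordinates $(y,\sigma_m,\omega_m)$ determine $\omega_0,\dots,\omega_{m-1}$, and $X$ is the inverse limit of the spaces $X_m=Y\times\Sigma_m\times\Omega$.

The group $D$ acts diagonally on $y$ and the $\omega_n$. An element of $\Sigma_m$ is added to $\sigma_m$; it leaves $y$ and the $j_n,\omega_n$ with $n\ge m$ unchanged, and the remaining $\omega_n$ are recomputed. This defines an action $\alpha$ of $\Gamma$. It is free, because it factors onto $Y\times(\Z/3\Z)^\N$.

It is also minimal. Consider a nonempty basic open set $\{y\in U,\ \sigma_m=\sigma,\ \omega_m\in V\}$. Starting from any point, use $D$ to bring $y$ into $U$, and choose $n\ge m$ with $\phi_n(y)\in V$. Then use $\Sigma$ to arrange $\sigma_m=\sigma$, $j_m=\dots=j_{n-1}=0$ and $j_n=1$. The resulting point lies in the given set.

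So $X$ is a Cantor space. By Theorem \ref{t:known}, $\alpha$ has comparison and $T(\alpha)$ is cancellative. Under each invariant measure the $j_n$ are independent and uniform.

Each $g\in\tfg\alpha$ has the form $gx=c_g(x)x$ for a unique locally constant $c_g\colon X\to\Gamma$. In particular $\supp g=\{x:gx\neq x\}$ is clopen. A subgroup has \emph{level $m$} if all its maps $c_g$ take values in $\Gamma_m$ and factor through $X_m$. A finitely generated subgroup has level $m$ for all large $m$, and its maps $c_g$ then depend on only a fixed finite set of rows of $\omega_m$. Two $\Gamma_m$-invariant sets will be useful.
\begin{itemize}
\item The clopen set $E_m=\{j_m\ne0\}$ has measure $2/3$. On it $\omega_m=\phi_m(y)$, so the maps $c_g$ depend only on $(y,\sigma_m)$.
\item The closed set $F_m=\{j_n=0\text{ for all }n\ge m\}$ projects bijectively onto $X_m$. On it the rows of $\omega_m$ can be modified at will.
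\end{itemize}

From now on, $\Lambda$ is a dense subgroup of $\tfg\alpha$. Cancellation and density give the following property.
\begin{itemize}
\item[$(\dagger)$] If $U_1,\dots,U_r$ are disjoint clopen sets, $V_1,\dots,V_r$ are disjoint clopen sets and $[U_i]=[V_i]$ for all $i$, then some $s\in\Lambda$ satisfies $sU_i=V_i$ for all $i$.
\end{itemize}

\subsection{Infinite orbits}

Since $a$ and $b$ act freely on $Y$, there are clopen sets $A,B\subseteq X$, depending only on $y$, with $aA=X\setminus A$ and $bB=X\setminus B$.

\begin{lemma}\label{l:parity}
Suppose that $g,h\in\tfg\alpha$ satisfy $gA=X\setminus A$ and $hB=X\setminus B$, and that $\langle g,h\rangle$ has level $m$. Then every $\Gamma_m$-orbit contains an infinite $\langle g,h\rangle$-orbit.
\end{lemma}

\begin{proof}
Let $D^+\subseteq D$ be the set of reduced words in $a,b$ that do not end in $a$, and put $H_x=(D^+\times\Sigma_m)x$. For $f\in\tfg\alpha$ with $c_f(X)\subseteq\Gamma_m$ and for clopen $C$, define
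\[I_x(f,C)=\sum_{z\in C\cap\Gamma_mx}\big(1_{H_x}(z)-1_{H_x}(fz)\big).\]
The sum has finitely many nonzero terms and is locally constant in $x$. Moreover $I_x(f'f,C)=I_x(f',fC)+I_x(f,C)$.

We claim that $I_x(f,C)=0$ when $fC=C$. In that case the sum is unchanged by a finite modification of $H_x$, and it changes sign when $H_x$ is replaced by its complement in $\Gamma_mx$. Both $H_{ax}$ and $H_{bx}$ differ from that complement by a finite set. So $x\mapsto I_x(f,C)$ changes sign under $a$ and under $b$, and is therefore $t$-invariant. It also factors through some $X_n$. The map $t$ is topologically transitive on $Y\times\Omega$, being the product of a minimal map and a mixing one. Hence the function depends only on $\sigma_n$, so it is $a$-invariant. It must therefore vanish.

Applying the claim to $(ag,A)$ and $(bh,B)$ gives
\[I_x(g,A)=I_x(a,A)=\pm3^m,\qquad I_x(h,B)=I_x(b,B)=0.\]
Here we used that $bD^+=D^+$, that $aD^+=(D^+\setminus\{1\})\cup\{a\}$, and that $A$ contains exactly one of the sets $\Sigma_mx$ and $a\Sigma_mx$ and misses the other.

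A finite $\langle g,h\rangle$-orbit $O\subseteq\Gamma_mx$ contributes
\[|O\cap H_x\cap A|-|(O\cap H_x)\setminus A|\equiv|O\cap H_x|\pmod 2\]
to $I_x(g,A)$. Its contribution to $I_x(h,B)$ has the same parity. If all orbits in $\Gamma_mx$ were finite, we would get $3^m\equiv0\pmod2$.
\end{proof}

\subsection{Elements with small support}

\begin{lemma}\label{l:notva}
Some finitely generated subgroup of $\Lambda$ is not virtually abelian.
\end{lemma}

\begin{proof}
By density, choose $g,h\in\Lambda$ as in Lemma \ref{l:parity}. Let $\Lambda_0=\langle g,h\rangle$ have level $m$.

The action of $\Lambda_0$ on $E_m$ factors onto an action on $Y\times\Sigma_m$, and the factor map is injective on orbits. By freeness, the points of $Y\times\Sigma_m$ with infinite orbit form a closed set. By Lemma \ref{l:parity}, its countably many $\Gamma_m$-translates cover $Y\times\Sigma_m$. So it contains a nonempty clopen set $V_0$. Put
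\[V=\{x\in E_m:(y,\sigma_m)\in V_0\}.\]
Every point of $V$ has an infinite $\Lambda_0$-orbit.

Let $i_0$ be a row of $\omega_m$ on which $\Lambda_0$ does not depend. For large $n$, the $\Lambda_0$-invariant set $U=\{j_m=\dots=j_{n-1}=0\}$ has smaller measure than both $V$ and $X\setminus V$. By comparison and $(\dagger)$, there is $s\in\Lambda$ such that
\begin{equation}\label{e:read}
1_V(sx)=\omega_m(x)(i_0,1)\qquad(x\in U).
\end{equation}
Suppose that $\langle g,h,s\rangle$ has an abelian normal subgroup $N$ of finite index. Then $N_0=N\cap\Lambda_0$ is finitely generated, abelian, and of finite index in $\Lambda_0$. So any point with an infinite $\Lambda_0$-orbit has an infinite orbit under some single element of $N_0$.

By Lemma \ref{l:parity}, choose $x_0\in F_m$ and $u\in N_0$ with $\langle u\rangle x_0$ infinite. Let $d_l$ be the $D$-component of $c_{u^l}(x_0)$. For $\xi\in\{0,1\}^D$ with $\xi(1)=1$, let $x_\xi\in F_m$ be obtained from $x_0$ by replacing row $i_0$ of $\omega_m$ with $\xi$. Then $c_{u^l}(x_\xi)=c_{u^l}(x_0)$ for all $l$.

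By \eqref{e:read}, the point $z=sx_\xi$ lies in $V$. Choose $v\in N_0$ with $\langle v\rangle z$ infinite. The element $u'=sus^{-1}\in N$ commutes with $v$. The $(r+1)^2$ points $u'^iv^{i'}z$, for $0\le i,i'\le r$, lie in a set of size $O(r)$, because each $\Gamma_k$ is virtually cyclic. Two of them therefore coincide when $r$ is large. This gives $u'^ez=v^{e'}z$ for some $(e,e')\neq(0,0)$, and $e\ne0$ since $\langle v\rangle z$ is infinite. By commutation, $su^{ei}x_\xi=v^{e'i}z$ for all $i$. So \eqref{e:read} yields
\[\xi(d_{ei})=1_V(v^{e'i}z)\qquad(i\in\Z).\]

The right-hand side depends only on $v$, $e'$ and the coordinates $(y,\sigma_m)$ of $z$. These range over a countable set as $\xi$ varies, since $y(z)\in Dy(x_0)$. Moreover $\{d_{ei}:i\in\Z\}$ is infinite for each $e\neq0$. Thus $\{\xi:\xi(1)=1\}$ is covered by countably many sets, each prescribing infinitely many values of $\xi$. This contradicts Baire's theorem.
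\end{proof}

\begin{lemma}\label{l:small}
There is $\lambda\in\Lambda\setminus\{1\}$ with $\mu(\supp\lambda)<1/2$.
\end{lemma}

\begin{proof}
Suppose not. We show that every finitely generated subgroup of $\Lambda$ is virtually abelian, contradicting Lemma \ref{l:notva}.

Let $S\subseteq\Lambda$ be finite and symmetric, and let $\langle S\rangle$ have level $m$. Choose $k\ge\max(m,|S|)$ so large that, for every $s\in S$:
\begin{itemize}
\item $c_s$ takes values in $\{t^i,t^ia:|i|\le k\}\times\Sigma_m$;
\item on $E_m$, the map $c_s$ depends only on $y_{[-k,k]}$ and $\sigma_m$.
\end{itemize}
Let $y^*$ be the periodic word with period $p_k$. Every subword of $y^*$ or $ay^*$ of length at most $2\rho_k+1$ occurs in $Y$. So the local rule for $c_s$ on $E_m$ can be evaluated at $(dy^*,\sigma)$, and we may define
\[\pi_s(d,\sigma)=c_s(dy^*,\sigma)\cdot(d,\sigma)\qquad((d,\sigma)\in\Gamma_m).\]
The identity $\pi_{s^{-1}}\pi_s=\mathrm{id}$ involves only windows of radius $2k\le\rho_k$, so it follows from $s^{-1}s=1$. Thus the $\pi_s$ are $k$-admissible permutations. They generate a virtually abelian group with defining relators of length at most $\ell_k$.

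Let $w$ be one of these relators, evaluated in $\langle S\rangle$. For $x\in E_m$, computing $c_w(x)$ involves only $\sigma_m$ and $y_{[-\rho_k,\rho_k]}$. If $y$ is $k$-good, this window agrees with that of some $dy^*$, and so $c_w(x)=1$. By Lemma \ref{l:Y},
\[\mu(\supp w)\le \tfrac13+\tfrac1{10}<\tfrac12.\]
Our assumption gives $w=1$. Hence $\langle S\rangle$ is a quotient of a virtually abelian group.
\end{proof}

\subsection{Free subgroups}

Let $\mathcal K$ be the set of $c\in\Lambda$ with $c^3=1$ such that the restriction of $c$ to any $c$-invariant clopen set, extended by the identity, belongs to $\Lambda$. This set is closed under such restrictions and under conjugation in $\Lambda$.

\begin{lemma}\label{l:cycles}
The group $\langle\mathcal K\rangle$ contains elements $g,h$ with $gA=X\setminus A$ and $hB=X\setminus B$.
\end{lemma}

\begin{proof}
We use the following consequence of comparison and $(\dagger)$. If $W\subseteq S$ are clopen and $\mu(S)<1/2$, then some $s\in\Lambda$ satisfies $sW=W$ and $s(S\setminus W)\cap S=\emptyset$.

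Take $\lambda$ as in Lemma \ref{l:small}, and a nonempty clopen $W$ with $\lambda W\cap W=\emptyset$ and $\mu(W)<1/6$. Choose $s$ as above for $S=\supp\lambda$, and put $\lambda'=s\lambda s^{-1}$. The supports of $\lambda$ and $\lambda'$ meet exactly in $W$, and both maps move $W$ off itself.

Let $\tau$ be the involution exchanging $W$ and $\lambda W$ by means of $\lambda$. It agrees with $\lambda$ on $\supp\lambda'$, so
\[c:=\lambda\lambda'\lambda^{-1}\lambda'^{-1}=\tau\cdot\lambda'\tau\lambda'^{-1}.\]
This is a product of two transpositions of the three disjoint copies $W,\lambda W,\lambda'W$ of $W$. Hence $c\in\Lambda$ has order $3$, with support $W\sqcup cW\sqcup c^2W$ of measure less than $1/2$.

We check that $c\in\mathcal K$. Let $W'\subseteq W$ be nonempty and clopen. Apply the first paragraph to $W'\subseteq\supp c$ to get a conjugate $c'\in\Lambda$ of $c$ whose support meets $\supp c$ exactly in $W'$. On
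\[W'\sqcup cW'\sqcup c^2W'\sqcup c'W'\sqcup c'^2W'\cong W'\times\{1,\dots,5\}\]
the maps $c$ and $c'$ act as $(123)$ and $(145)$. Elsewhere they have disjoint supports. So the derived subgroup of $\langle c,c'\rangle$ acts as the alternating group $\mathfrak A_5$ on this set, and trivially elsewhere. It therefore contains the restriction of $c$ to $W'\sqcup cW'\sqcup c^2W'$, as required.

Now partition $A$ into clopen sets $A_1,\dots,A_r$ with $[A_i]\le[W]$, using minimality. Let $A^{(i)}$ be obtained from $A$ by replacing $A_1,\dots,A_i$ with $aA_1,\dots,aA_i$. Then $\mu(A^{(i)})=1/2$ and $\mu(A_i)<1/6$. By comparison there is $A_i'$, of the same type as $A_i$, disjoint from $A^{(i-1)}\cup aA_i$.

By $(\dagger)$, some $\Lambda$-conjugate of a restriction of $c$ has support $A_i\sqcup aA_i\sqcup A_i'$ and permutes these three sets cyclically in this order. It belongs to $\mathcal K$ and maps $A^{(i-1)}$ onto $A^{(i)}$. The product of these elements maps $A$ onto $aA=X\setminus A$. The same argument applies to $B$ and $b$.
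\end{proof}

\begin{theorem}\label{t:example}
The action $\alpha$ of the amenable group $\Gamma=D_\infty\times\bigoplus_\N\Z/3\Z$ on the Cantor space is free and minimal. Every dense subgroup of $\tfg\alpha$ contains $\Z/3\Z*\Z/3\Z$, and hence a nonabelian free group.
\end{theorem}

\begin{proof}
By Lemmas \ref{l:cycles} and \ref{l:parity}, there are $f_1,\dots,f_r\in\mathcal K$ generating a group of some level $m$, and a point $x_0\in F_m$ whose orbit under this group is infinite.

Call a three-point orbit of some $f_l$ inside this infinite orbit a \emph{triangle}. Join two triangles when they intersect. The resulting graph is infinite, connected and locally finite, so it contains a geodesic ray $\Delta_0,\Delta_1,\dots$. Consecutive triangles of the ray meet, and nonconsecutive ones are disjoint. Say that $\Delta_i$ is an orbit of $f_{l_i}$, and choose $z_i\in\Delta_i\cap\Delta_{i+1}$. The points $z_i$ are pairwise distinct.

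We next define continuous labellings
\[\theta_0,\theta_1\colon X\to\{0\}\cup(\{1,\dots,r\}\times\{\pm1\}).\]
For each $\sigma\in\Sigma_m$, reserve enough rows of $\omega_m$ to encode a pair of labels. We use distinct rows for distinct $\sigma$, and only rows on which $f_1,\dots,f_r$ do not depend. Read $(\theta_0(x),\theta_1(x))$ from the entries $\omega_m(x)(i,1)$, where $i$ runs over the rows reserved for $\sigma_m(x)$.

Distinct points of a $\Gamma_m$-orbit read distinct entries. So, by modifying the reserved rows of $x_0$, we can prescribe both labellings arbitrarily on its $\Gamma_m$-orbit. This does not change the way the $f_l$ act on that orbit, identified with $\Gamma_m$.

For $e\in\{0,1\}$, let $u_e$ act as $f_l^\epsilon$ on each $f_l$-orbit on which $\theta_e$ is constantly $(l,\epsilon)$, and as the identity elsewhere. It is a product of restrictions of the $f_l^{\pm1}$ with disjoint clopen supports. Hence $u_e\in\Lambda$ and $u_e^3=1$.

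Consider a word $w=u_{e_k}^{\eta_k}\cdots u_{e_1}^{\eta_1}$, where $k\ge1$, the $e_i$ alternate and $\eta_i=\pm1$. For $1\le i\le k$, choose $\epsilon_i=\pm1$ with $f_{l_i}^{\epsilon_i\eta_i}z_{i-1}=z_i$, and prescribe $\theta_{e_i}=(l_i,\epsilon_i)$ on $\Delta_i$. These prescriptions are compatible, because triangles with the same $e_i$ are disjoint. In the resulting orbit, $w$ sends the copy of $z_0$ to the copy of $z_k$. So $w\ne1$, and $\langle u_0,u_1\rangle\cong\Z/3\Z*\Z/3\Z$.
\end{proof}

\section{Concluding remarks and questions}

\subsection{On the topological full group}

Apply Proposition \ref{p:Lambda} to the action of Theorem \ref{t:example}. We obtain a minimal action with the same type semigroup whose topological full group is elementary amenable. So, unlike the existence of a dense locally finite subgroup, the existence of a dense amenable subgroup of $\tfg\alpha$ itself cannot be read from $T(\alpha)$. Our example uses a group that is not finitely generated.

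\begin{question}
Is there a free minimal Cantor $\Z^2$-action whose topological full group has no dense amenable subgroup?
\end{question}

\subsection{On its closure}

Minimality cannot be removed from the last assertion of Theorem \ref{t:main}. Some solvable groups have Cantor actions with a nonempty clopen set $A$ such that $2[A]\le[A]$ \cite[Section 3]{Mel}. Suppose that $G(\alpha)$ had a dense amenable subgroup for such an action. The stabilizer of $A$ in that subgroup would preserve a probability measure $\nu$ on $A$. By density, $\nu$ would give equal mass to disjoint clopen subsets of $A$ of the same type. Let $A_1,A_2$ be disjoint copies of $A$ inside $A$. Each $A_i$ contains arbitrarily many disjoint copies of $A\setminus A_i$, so $\nu(A\setminus A_i)=0$ for $i=1,2$. This is absurd, since these two sets cover $A$.

We have not settled the following two questions.

\begin{question}
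Let $\alpha$ be a non-minimal Cantor action such that $T(\alpha)$ is almost unperforated and cancellative. Must $G(\alpha)$ have a dense amenable subgroup?
\end{question}

\begin{question}
Let $\alpha$ be a minimal Cantor action such that $G(\alpha)$ is amenable as a topological group. Must $\alpha$ have dynamical comparison?
\end{question}

\end{document}
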